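\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Rigidity of quasitoric manifolds with $\beta_2=2$]
{A short proof of the cohomological rigidity of quasitoric manifolds
with second Betti number $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Park and Suh proved that the integral cohomology ring of a quasitoric
manifold with second Betti number $2$ determines its homeomorphism type.
We give a short proof which does not pass through a classification. The ring
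has two defining relations. We show that any two of its natural presentations
are connected by changing one relation at a time, and that each change comes
from an isomorphism of equivariant vector bundles over a sphere. The same
argument realizes every cohomology ring isomorphism by a homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Following Davis and Januszkiewicz \cite{DJ}, we call a closed smooth
$2\ell$-manifold \emph{quasitoric} if the torus $T^\ell$ acts on it locally
standardly with a simple polytope as orbit space. Smooth projective toric
varieties are examples, and so is $\CP^2\#\CP^2$, which is not a toric variety.

This article concerns the case where the second Betti number $\beta_2$ is $2$.
The toric examples are then the \emph{two-stage generalized Bott manifolds},
that is, the projectivizations of sums of line bundles over a complex
projective space \cite{K}. Choi, Masuda and Suh \cite{CMS} showed that these are
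distinguished by their integral cohomology rings, and Choi, Park and Suh
extended this to all quasitoric manifolds with $\beta_2=2$.

\begin{theorem}[{\cite[Theorem 1.2]{CPS}}]\label{main}
Let $M$ and $M'$ be quasitoric manifolds with $\beta_2=2$. Then $M$ is
homeomorphic to $M'$ exactly when the graded rings $H^*(M)$ and $H^*(M')$ are
isomorphic.
\end{theorem}

Our purpose is to give a simpler proof. With no extra work it yields the
following stronger statement, which Choi and Park \cite{CP} deduced from
Theorem~\ref{main} by a further study of the automorphisms of each ring.

\begin{theorem}\label{strong}
For $M$ and $M'$ as above, every graded ring isomorphism $H^*(M')\to H^*(M)$ is
induced by a homeomorphism $M\to M'$.
\end{theorem}

The proof in \cite{CPS} sorts the manifolds into families, constructs
homeomorphisms among them, and distinguishes the remaining rings family by
family. It also relies on the classification of two-stage generalized Bott
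manifolds \cite{CMS}, on the classification in dimension four, and on the
cohomological rigidity of products of simplices \cite{CPaS}. We use none of
these results.

Instead we write $H^*(M)=\Z[x,y]/\langle f,g\rangle$, where $M$ is the quotient
of a product of two spheres by a $2$-torus, and $f$ and $g$ are the products of
the weights on the two spheres. An \emph{exchange} alters one of $f,g$ and keeps
both the other one and the ideal. The proof has two steps: an exchange does not
change the torus action up to equivariant diffeomorphism
(Proposition~\ref{realize}), and two pairs with the same ideal are at most three
exchanges apart (Proposition~\ref{connect}).

This reduction to exchanges is our contribution; several of the tools are
borrowed. From \cite{CPS} we take the use of equivariant maps between products
of spheres, built from conjugation and quaternion multiplication, and the
devices of comparing prime factors and evaluating relations at integer points.
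The Chern class argument in Section~\ref{sec:realize} and the use of
Lemma~\ref{binomial} come from \cite[Sections 5 and 6]{CMS}. Linear factors of
relations are also matched up to sign in the work of Higashitani and Tu
\cite{HT} on higher towers.

Theorem~\ref{main} is a case of the \emph{cohomological rigidity problem} of
Masuda and Suh \cite{MS}. Some restriction on the manifolds is necessary: Fu,
Gong, Ivanov and Li \cite{FGIL} have recently constructed quasitoric manifolds
with isomorphic cohomology rings and different homotopy types.

Section~\ref{sec:prelim} states the standard facts that we quote, and
Section~\ref{sec:pairs} describes the manifolds by pairs of polynomials. The two
steps occupy Sections~\ref{sec:realize} and~\ref{sec:connect}, and they are
combined in Section~\ref{sec:proof}. In Section~\ref{sec:class}, which the proof
does not need, we recover the list of non-toric examples found in \cite{CPS}.

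\section{Preliminaries}\label{sec:prelim}

Cohomology has integer coefficients throughout. We quote three facts.

\begin{enumerate}
\item[(F1)] A quasitoric manifold over a simple $\ell$-polytope $P$ with
$\ell+r$ facets has $\beta_2=r$. It is homeomorphic to the quotient of the
moment angle manifold $\mathcal Z_P$ by a freely acting $r$-dimensional subtorus
of $T^{\ell+r}$. See \cite{DJ} and \cite[Proposition 6.5]{BP}.

\item[(F2)] If $r=2$, then $P$ is combinatorially equivalent to
$\Delta^n\times\Delta^m$ with $n,m\ge1$ \cite[Chapter 6]{G}. Hence
$\mathcal Z_P=S^{2n+1}\times S^{2m+1}$, with the coordinatewise action of
$T^{n+m+2}$ \cite[Chapter 6]{BP}.

\item[(F3)] Two complex vector bundles over $\CP^n$ of the same rank $q\ge n$
are isomorphic if their total Chern classes agree \cite{P}. (The Chern character
is injective on the $K$-theory of $\CP^n$, and $q$ is in the stable range.) For
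smooth bundles the isomorphism can be taken smooth.
\end{enumerate}

The following observation will be used twice.

\begin{lemma}\label{binomial}
Let $s,t$ be independent real linear forms, let $\mu\neq0$ be real, and let
$k\ge1$. Counted with multiplicity, $s^k-\mu t^k$ has at most two real linear
factors, and it has two only if $k$ is even.
\end{lemma}

\begin{proof}
The roots of $X^k-\mu$ are simple and have the same absolute value. If two of
them are real, they are opposite, so $k$ is even.
\end{proof}

\section{Quasitoric manifolds with $\beta_2=2$}\label{sec:pairs}

Let $K=T^2$, and write its character lattice $L=\Hom(K,S^1)$ additively. For
$\alpha\in L$, let $\C_\alpha$ be the one-dimensional representation of weight
$\alpha$. We identify $L$ with $H^2(BK)$, so that $R:=H^*(BK)=\Z[x,y]$ for any
basis $x,y$ of $L$. Degrees in $R$ are polynomial degrees.

We call a pair $(f,g)$ of elements of $R$ \emph{admissible} if
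\[
 f=u_0\cdots u_n,\qquad g=v_0\cdots v_m\qquad(n,m\ge1),
\]
where $u_i,v_j$ is a basis of $L$ for all $i$ and $j$. We disregard the order
and the signs of $f$ and $g$. By a \emph{factor} of $f$ we mean one of the
primitive linear forms $u_i$, up to sign, and we call $f$ a \emph{power} if all
its factors coincide. Put
\[
 V_f=\bigoplus_i\C_{u_i},\qquad V_g=\bigoplus_j\C_{v_j},\qquad
 Z(f,g)=S(V_f)\times S(V_g),
\]
where $S(\cdot)$ is the unit sphere. By unique factorization, $\pm f$ determines
the $u_i$ up to order and sign. Conjugation identifies $\C_\alpha$ with
$\C_{-\alpha}$ as an orthogonal representation. So the $K$-manifold $Z(f,g)$
depends only on the pair, and we may choose the signs of the factors freely.

The stabilizer of the point formed by the $i$-th and $j$-th coordinate vectors
is $\ker u_i\cap\ker v_j$, and every stabilizer lies in one of these groups.
Thus admissibility says exactly that $K$ acts freely. Let $M(f,g)=Z(f,g)/K$, and
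let
\[
 \kappa\colon R\longrightarrow H_K^*(Z(f,g))=H^*(M(f,g))
\]
be the natural homomorphism.

\begin{lemma}\label{model}
Every quasitoric manifold with $\beta_2=2$ is homeomorphic to $M(f,g)$ for some
admissible pair $(f,g)$. For every admissible pair, $\kappa$ is surjective with
kernel $\langle f,g\rangle$.
\end{lemma}

\begin{proof}
The first assertion follows from (F1) and (F2). The Borel construction of
$Z(f,g)$ is a tower of two sphere bundles over $BK$, with Euler classes $f$ and
$g$. Since $f$ and $g$ are coprime, multiplication by $f$ on $R$ and by $g$ on
$R/\langle f\rangle$ are injective. The two Gysin sequences give the second
assertion.
\end{proof}

\begin{lemma}\label{cramer}
\leavevmode
\begin{enumerate}
\item Let $u,v\in L$ be independent and $D=|\det(u,v)|$. If $w\in L$ forms a
basis with each of $u$ and $v$, then, up to sign, $w$ is $s=(u+v)/D$ or
$t=(u-v)/D$.
\item In a suitable basis of $L$, an admissible pair containing no power is
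\begin{equation}\label{square}
 \bigl(x^ay^b,\ (x+y)^c(x-y)^d\bigr),\qquad a,b,c,d\ge1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Cramer's rule $\det(u,v)\,w=\det(w,v)\,u+\det(u,w)\,v$. In (2), part
(1) shows that each member has exactly two distinct factors, say $u,v$ and
$s,t$, and that $|\det(u,v)\det(s,t)|=2$. So the factors of one member form a
basis $x,y$, and by (1) those of the other are $x\pm y$.
\end{proof}

\section{Quasitoric manifolds with a common relation}\label{sec:realize}

Two admissible pairs differ by an \emph{exchange} if they have a member in
common and generate the same ideal of $R$.

\begin{proposition}\label{realize}
If $(f,g)$ and $(f,g')$ differ by an exchange, then $Z(f,g)$ and $Z(f,g')$ are
$K$-equivariantly diffeomorphic.
\end{proposition}

\begin{proof}
We may assume $g'\ne\pm g$. The graded ring $R/\langle f\rangle$ has no additive
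torsion and is $\Z$ in degree zero. In it, $g$ and $g'$ are nonzero homogeneous
elements, each a multiple of the other. Hence
\begin{equation}\label{congruence}
 \deg g=\deg g',\qquad\text{and}\qquad f\text{ divides }g-g'\text{ or }g+g'.
\end{equation}
It suffices to find real linear isomorphisms $\Phi_z\colon V_{g'}\to V_g$,
depending smoothly on $z\in S(V_f)$, such that
$\Phi_{\tau z}(\tau w)=\tau\Phi_z(w)$ for all $\tau\in K$. The required
diffeomorphism is then $(z,w)\mapsto(z,\Phi_z(w)/|\Phi_z(w)|)$.

\medskip
\textbf{CASE 1: $f$ is a power.}
After choosing a basis and signs, we have
\[
 f=x^{n+1},\qquad g=\prod_{j=0}^m(y+a_jx),\qquad g'=\prod_{j=0}^m(y+a_j'x).
\]
Since $x$ does not divide $g+g'$, the nonzero form $g-g'$ is divisible by
$x^{n+1}$. In particular $m\ge n$.

Identify $K$ with $S^1\times S^1$ by $(x,y)$. The first circle acts freely on
$S(V_f)$ with quotient $\CP^n$. Dividing $S(V_f)\times V_g$ by this circle gives
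the vector bundle $E=\bigoplus_j\gamma^{\otimes a_j}$ over $\CP^n$, where
$\gamma=S(V_f)\times_{S^1}\C_x$. In the same way $g'$ gives a bundle $E'$. The
class $\xi=c_1(\gamma)$ satisfies $\xi^{n+1}=0$, so
\[
 c(E)=g(\xi,1)=g'(\xi,1)=c(E').
\]
By (F3) there is an isomorphism $E'\to E$. Its pullback to $S(V_f)$ is a family
of complex linear isomorphisms $\Phi_z$, equivariant for the first circle. The
second circle acts trivially on $V_f$ and by the same scalars on $V_g$ and
$V_{g'}$, so the family is $K$-equivariant.

\medskip
\textbf{CASE 2: $f$ has independent factors $u$ and $v$.}
By Lemma~\ref{cramer}(1), $g$ and $g'$ are, up to sign, distinct monomials of
the same degree in $s=(u+v)/D$ and $t=(u-v)/D$. Interchanging $g$ and $g'$ if
necessary, we write
\[
 g=hs^k,\qquad g'=ht^k\qquad(k\ge1)
\]
with $h$ a monomial, possibly $1$. In particular $s,t\in L$. As $f$ is coprime
to $h$, it divides $s^k-t^k$ or $s^k+t^k$ by \eqref{congruence}.
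Lemma~\ref{binomial} now shows that $f=\pm uv$ and that $k$ is even. We may
therefore take
\[
 V_f=\C_u\oplus\C_v,\qquad
 V_g=V_h\oplus(\C_s\oplus\C_{-s})^{\oplus k/2},\qquad
 V_{g'}=V_h\oplus(\C_t\oplus\C_{-t})^{\oplus k/2}.
\]
We have $s+t=eu$ and $s-t=ev$, where $e=2/D$ is an integer because $u$ is
primitive. So for $z=(z_1,z_2)\in S(V_f)$, the functions $z_1^e$ and $z_2^e$
have weights $s+t$ and $s-t$. It follows that the family of maps
\[
 \C_t\oplus\C_{-t}\to\C_s\oplus\C_{-s},\qquad
 (w_1,w_2)\mapsto
 \bigl(z_2^ew_1+z_1^ew_2,\ -\bar z_1^{\,e}w_1+\bar z_2^{\,e}w_2\bigr)
\]
is equivariant. Its determinant is $|z_1|^{2e}+|z_2|^{2e}>0$. Let $\Phi_z$ be
this map on each of the $k/2$ summands and the identity on $V_h$.
\end{proof}

\section{Quasitoric manifolds with the same ideal of relations}
\label{sec:connect}

\begin{proposition}\label{connect}
Two admissible pairs $(f,g)$ and $(f',g')$ which generate the same ideal $I$ are
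joined by at most three exchanges.
\end{proposition}

\begin{proof}
We may assume that the pairs have no member in common. Since all four
polynomials are primitive, no two of them are then proportional. The lowest
nonzero homogeneous part of $I$ is $\Z f$ if $\deg f<\deg g$, and it is
$\Z f\oplus\Z g$ if $\deg f=\deg g$. The same holds for $(f',g')$. Hence all
four polynomials have the same degree $k\ge2$, and
\[
 \Z f\oplus\Z g=\Z f'\oplus\Z g'.
\]

\medskip
\textbf{CASE 1: one of the pairs contains no power.}
We derive a contradiction. Say $(f,g)$ is the pair \eqref{square}. At the points
$(1,0)$ and $(0,1)$ we have $f=0$ and $|g|=1$, while at $(1,\pm1)$ we have
$|f|=1$ and $g=0$. So every $h=Af+Bg$ with $A,B\in\Z$ satisfies
\begin{equation}\label{values}
 |h(1,0)|=|h(0,1)|=|B|,\qquad |h(1,1)|=|h(1,-1)|=|A|.
\end{equation}
For $h=(px+qy)^k$ this gives $|p|=|q|$ and $|p+q|=|p-q|$, so $p=q=0$. Thus
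neither $f'$ nor $g'$ is a power, and by Lemma~\ref{cramer}(2) we may assume
\[
 f'=(p_1x+q_1y)^i(p_2x+q_2y)^j,\qquad i,j\ge1,\qquad p_1q_2-q_1p_2=\pm1.
\]
As $f'$ is not proportional to $f$, \eqref{values} gives
$|p_1|^i|p_2|^j=|q_1|^i|q_2|^j\ne0$. If $|p_1|=|q_1|$, then $|p_2|=|q_2|$ and
$p_1q_2-q_1p_2$ is even. Otherwise we may order the two factors so that
$|p_1|>|q_1|$ and $|q_2|>|p_2|$, and then
\[
 |p_1q_2|\ge(|q_1|+1)(|p_2|+1)\ge|q_1p_2|+3.
\]
Both alternatives contradict $p_1q_2-q_1p_2=\pm1$.

\medskip
\textbf{CASE 2: both pairs contain a power.}
Write $f=x^k$, $g=\prod_{j=1}^k(y+a_jx)$ and $f'=u^k$. Since $u\neq\pm x$, the
form $u$ is proportional to $y+\lambda x$ for some $\lambda\in\Q$. Then
$(y+\lambda x)^k$ is a rational combination of $f$ and $g$, and the coefficient
of $y^k$ shows that
\[
 g=(y+\lambda x)^k-\mu x^k\qquad\text{for some }\mu\in\Q.
\]
Here $\mu\ne0$, because $g$ is not proportional to $f'$. By
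Lemma~\ref{binomial} we get $k=2$, and so $2\lambda=a_1+a_2\in\Z$. Put
$s=y+\lceil\lambda\rceil x$ and $t=y+\lfloor\lambda\rfloor x$. Then
$st-g\in\Z x^2$, so $(f,st)$ is an admissible pair generating $I$.

If $\lambda\in\Z$, then $st=f'$ and two exchanges suffice. Otherwise $s,t$ is a
basis of $L$ with $s-t=x$ and $s+t=\pm u$. Hence $(f',st)$ is admissible, and it
generates $I$ because $f'=f+4st$. The required chain is
\[
 (f,g),\quad(f,st),\quad(f',st),\quad(f',g').\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{strong}}\label{sec:proof}

Homeomorphic spaces have isomorphic cohomology rings, so only
Theorem~\ref{strong} needs proof. By Lemma~\ref{model} we may take $M=M(f,g)$
and $M'=M(f',g')$, with surjections $\kappa$ and $\kappa'$ from $R$ onto their
cohomology rings. Let $\phi\colon H^*(M')\to H^*(M)$ be a graded ring
isomorphism.

All relations have degree at least two, so $\kappa$ and $\kappa'$ identify $L$
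with $H^2(M)$ and $H^2(M')$. Thus $\phi$ gives an automorphism of $L$. It is
induced by an automorphism $\theta$ of $K$, and $\phi\kappa'=\kappa\theta^*$ on
$R$. Letting $K$ act on $Z(f',g')$ through $\theta$ leaves the orbit space $M'$
unchanged. It replaces $(f',g')$ by $(\theta^*f',\theta^*g')$ and $\kappa'$ by
$\kappa'(\theta^*)^{-1}$. We may therefore assume that $\phi\kappa'=\kappa$.

Taking kernels gives $\langle f,g\rangle=\langle f',g'\rangle$. By
Propositions~\ref{connect} and~\ref{realize}, there is a $K$-equivariant
diffeomorphism $Z(f,g)\to Z(f',g')$. It descends to a homeomorphism
$F\colon M\to M'$, which is even a diffeomorphism for the quotient smooth
structures. By naturality $F^*\kappa'=\kappa=\phi\kappa'$. Since $\kappa'$ is
surjective, $F^*=\phi$. \qed

\section{Classification of quasitoric manifolds with $\beta_2=2$}
\label{sec:class}

Let $M(a,b;c,d)$ be the manifold defined by the pair \eqref{square}. The
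substitutions $x\leftrightarrow y$ and $y\mapsto-y$ allow us to assume $a\le b$
and $c\le d$. The quasitoric manifold denoted by $M_{\mathbf s,\mathbf r}$ in
\cite{CPS} is $M(r,n+1-r;s,m+1-s)$, and the following list agrees with the one
obtained there.

\begin{corollary}
The homeomorphism classes of quasitoric manifolds with $\beta_2=2$ which contain
no generalized Bott manifold are represented, without repetition, by the
manifolds $M(a,b;c,d)$ with $1\le a\le b$ and $1\le c\le d$ such that either
\begin{enumerate}
\item $b,d\ge2$, or
\item $a=c=1$, one of $b,d$ is $1$, and the other is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
By Section~\ref{sec:proof}, two admissible pairs define homeomorphic manifolds
exactly when they are related by an automorphism of $L$ and exchanges. The pairs
containing a power define the projectivizations of the bundles $E$ in Case 1 of
Proposition~\ref{realize}, which are the two-stage generalized Bott manifolds.
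Any other pair has the form \eqref{square}. Its two members are told apart by
the determinants, $\pm1$ and $\pm2$, of their factors, so automorphisms of $L$
do not change $(a,b;c,d)$.

By Case 2 of Proposition~\ref{realize}, a nontrivial exchange starting from
\eqref{square} keeps a quadratic member and shifts the exponents of the factors
$s,t$ of the other member by opposite even numbers. Conversely, every such shift
which leaves the exponents nonnegative is an exchange, because the quadratic
member divides $s^2-t^2$.

If $b,d\ge2$, there is thus no nontrivial exchange. Otherwise one member is
quadratic. If the other has an even exponent, an exchange turns it into a power.
If all four exponents are odd, they remain odd under all exchanges. In that case
we never reach a power, and since $a+b$ and $c+d$ are preserved, we reach
exactly one quadruple in (2).
\end{proof}

\end{document}
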